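\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
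\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Effective reduction of multiplier ideals to test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa\subseteq\Z[x_1,\dots,x_n]$ be an ideal. By a theorem of Hara and Yoshida, each multiplier ideal of $\fa$ reduces to the corresponding test ideal modulo all but finitely many primes. We make this theorem effective. The exceptional primes are either smaller than an explicit bound or divide an explicit integer $N$, and both the bound and $\log N$ are singly exponential in $n$. We obtain bounds of the same kind for the primes at which a complete intersection with rational singularities fails to be $F$-rational. The proof uses the Frobenius structure on a pencil of hypersurfaces and requires no resolution of singularities modulo $p$.
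\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reduction modulo $p$ connects the singularities of birational geometry with those defined by the Frobenius map. Hara \cite{Hara} and Mehta--Srinivas \cite{MeS} proved that a rational singularity is $F$-rational modulo all sufficiently large primes. Hara and Yoshida \cite{HY} proved that a multiplier ideal $\J(\fa^\lambda)$ reduces to the test ideal $\tau(\fa_p^\lambda)$ for all sufficiently large $p$. Musta\c{t}\u{a} and Zhang \cite{MZ} then determined the dependence on $\lambda$: outside a finite set of primes, the two ideals can differ only when $\lambda$ is within $O(1/p)$ of a jumping number.

These theorems leave open the problem of saying which primes must be excluded. Their proofs spread out a log resolution, together with several cohomological vanishing statements on it, and the general bounds for the size of a resolution in \cite{BGMW} are not even elementary recursive in the dimension. Explicit answers are known in special cases, such as monomial ideals \cite{HY} and the $F$-pure thresholds of quasi-homogeneous isolated singularities \cite{BhS,HNWZ}. One half of the comparison needs no hypothesis on $p$: this was shown by Zhu \cite{Zhu} for thresholds and by Ma and Schwede \cite{MaS} for ideals. For the other half, the one that produces Frobenius splittings, no general explicit bound appears to have been known. This paper gives one for all ideals of a polynomial ring over $\Z$.

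For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. For an ideal $J\subseteq\Q[x]$, let $J_p$ be the image of $J\cap\Z[x]$ in $\Fp[x]$. For an ideal $\fa\subseteq\Z[x]$, put $\fa_p=\fa\Fp[x]$; multiplier ideals of $\fa$ are taken in $\Q[x]$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $\fa=(f_1,\dots,f_s)\subseteq\Z[x_1,\dots,x_n]$ be nonzero, with $\deg f_i\le d$ and $d\ge2$. Set $H=\sum\|f_i\|$ and $C=(3d+3n)^n$. There is an explicit positive integer $N$ with
\[
\log N\le (d+n)^{n+4}(3+\log H)
\]
such that, for every prime $p>C^5$ not dividing $N$,
\[
\J(\fa^{\lambda+C/p})_p\subseteq\tau(\fa_p^\lambda)\subseteq\J(\fa^\lambda)_p
\qquad\text{for all } 0\le\lambda<1-C/p.
\]
If $\lambda\in[0,1)$ is rational with denominator $w$ and in addition $p>wC^3$, then $\tau(\fa_p^\lambda)=\J(\fa^\lambda)_p$.
\end{theorem}

Exponents $\lambda<k$ are covered by applying the theorem to $\fa^k$. The integer $N$ is a product of contents of leading terms of discriminants (Definition \ref{def:N}), so it is computed directly from the generators. We deduce an effective form of the theorem of Hara and Mehta--Srinivas for complete intersections, with no assumption on the singular locus.

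\begin{theorem}[Theorem \ref{thm:ci}]\label{thm:B}
Let $X\subseteq\mathbb{A}^n_\Z$ be defined by $f_1,\dots,f_c$, with $\deg f_i\le d$, $d\ge 2$ and $H=\sum\|f_i\|$. Suppose that $X_\Q$ has pure codimension $c\geq 1$ and rational singularities. There is an explicit positive integer $N$ with $\log N\le(5n^2d)^{n+5}(1+\log H)$ such that $X_{\Fp}$ is strongly $F$-regular, hence $F$-rational, for every prime $p>(15n^2d)^{5n}$ not dividing $N$.
\end{theorem}

The number of exceptional primes can be nearly exponential in $n$, even for quadrics with small coefficients (Example \ref{ex:many}). Rational singularities that are not complete intersections are not treated here.

The idea is to place a singular hypersurface $F=0$ in a pencil $F+tG$ whose general member is smooth. Multiplier ideals are then detected by orders of growth of periods at $t=0$, a principle that goes back to Varchenko \cite{Var} (see also \cite{BuS}). Test ideals are detected by Dwork's operator \cite{Dw} modulo $p$. If no other singular member of the pencil collides with $t=0$ modulo $p$, then Dwork's operator is meromorphic at $t=0$, and the two can be compared. The absence of a collision is a condition on one coefficient of a discriminant, whose degree and height are easily bounded.

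Section \ref{sec:prelim} collects background. Section \ref{sec:pencil} studies the pencil in characteristic zero, and Section \ref{sec:frob} studies it $p$-adically. Theorem \ref{thm:A} is proved in Section \ref{sec:main} and Theorem \ref{thm:B} in Section \ref{sec:ci}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge1$, $v_p$ is the $p$-adic valuation, and a bar denotes reduction modulo $p$.

\subsection*{Multiplier ideals}
We use the following facts from \cite[Chapter 9]{Laz}. Let $\fA\subseteq\Q[x_0,\dots,x_n]$ be a nonzero ideal generated by forms of degree $d$, and write $\J(\PP^n,\fA^\beta)$ for the multiplier ideal sheaf of the associated ideal sheaf.
\begin{enumerate}
\item[(J1)] If $D\ge d$, $F$ is a general element of $\fA_D$, and $G$ is a general form of degree $D$, then $\J(\PP^n,F^\beta G^{1-\beta})=\J(\PP^n,F^\beta)=\J(\PP^n,\fA^\beta)$ for all $0<\beta<1$.
\item[(J2)] Multiplier ideals commute with restriction to a general hyperplane.
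\item[(J3)] For $\beta<1$, the sheaf $\J(\PP^n,\fA^\beta)(d-1)$ is globally generated. Indeed, it is $0$-regular by Nadel vanishing.
\end{enumerate}
We also use the analytic description of multiplier ideals by local integrability.

\subsection*{Test ideals}
Let $\fb$ be a nonzero ideal of a polynomial ring in $n$ variables over $\Fp$, and let $q$ be a power of $p$. Write $\fb^{[1/q]}$ for the smallest ideal $J$ with $\fb\subseteq J^{[q]}$. The ideals $(\fb^{\lceil\lambda q\rceil})^{[1/q]}$ increase with $q$, and their stable value is $\tau(\fb^\lambda)$ \cite{BMS}. Test ideals commute with localization and do not change when $\lambda$ is increased slightly. The definition gives
\begin{equation}\label{eq:test}
\tau(\fb^\lambda)=\tau(\fb^{p\lambda})^{[1/p]},\qquad
\tau\big((\fb|_{x_n=0})^\lambda\big)\subseteq\tau(\fb^\lambda)|_{x_n=0}.
\end{equation}
Skoda's theorem gives $\tau(\fb^{m+n-1})\subseteq\fb^m$ for integers $m\ge0$ \cite{HT}.

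The next statement is a consequence of the work of Ma and Schwede.

\begin{proposition}\label{prop:easy}
Let $\fa\subseteq\Z[x_1,\dots,x_n]$ be an ideal and $p$ a prime with $\fa_p\ne0$. Then $\tau(\fa_p^\lambda)\subseteq\J(\fa^\lambda)_p$ for all $\lambda\ge0$.
\end{proposition}

\begin{proof}
Let $h\in\Z[x]$ with $\bar h\ne0$, and let $0<\mu\in\Z_{(p)}$. Choose a projective birational $\pi\colon Y\to\Spec\Z[x]$, with $Y$ normal, that is a log resolution of $h$ over $\Q$. By \cite[Theorems B and F]{MaS}, applied to the completions of $\Z[x]$ at closed points over $p$, the ideal $\tau(\bar h^\mu)$ lies in the image of $\pi_*\cO_Y(\lceil K_\pi-\mu\,\pi^*\operatorname{div}h\rceil)$. The latter ideal is contained in $\J(h^\mu)\cap\Z[x]$. Hence $\tau(\bar h^\mu)\subseteq\J(h^\mu)_p$.

For large $q$, the ideal $\tau(\fa_p^\lambda)$ is the sum of the $(\bar h)^{[1/q]}$ with $h\in\fa^{\lceil\lambda q\rceil}$ and $\bar h\neq 0$. Given such an $h$, take $\mu\in\Z_{(p)}$ slightly larger than $1/q$. Then
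$(\bar h)^{[1/q]}\subseteq\tau(\bar h^\mu)\subseteq\J(h^\mu)_p\subseteq\J(\fa^\lambda)_p$.
\end{proof}

\subsection*{Cohomology of hypersurface complements}
For a form $P$ of degree $D\ge2$ in $x_0,\dots,x_n$, let $\Delta(P)$ be the resultant of $\partial_0P,\dots,\partial_nP$. It is an integer polynomial of degree $(n+1)(D-1)^n$ in the coefficients of $P$. If $\Delta(P)$ is a unit, the Jacobian ideal $(\partial P)$ contains every form of degree greater than $(n+1)(D-2)$.

When the coefficient ring $K$ contains $\Q$, put
\[
M(P)=K[x,1/P]_{-n-1}\Big/\sum_i\partial_i\big(K[x,1/P]_{-n}\big),
\]
and denote classes by brackets. For $k\ge2$ we have
\begin{equation}\label{eq:reduce}
\Big[\frac{\sum B_i\,\partial_iP}{P^k}\Big]=\frac1{k-1}\Big[\frac{\sum\partial_iB_i}{P^{k-1}}\Big].
\end{equation}
Suppose that $K$ is a field and $\Delta(P)\ne0$. Multiplication by $\Omega=\sum(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_n$ identifies $M(P)$ with $H^n_{\rm dR}(\PP^n\setminus\{P=0\})$, and the residue identifies this with the primitive cohomology of the hypersurface. By Griffiths \cite{Gr}, if $\mathcal B_k$ is a monomial basis of $(K[x]/(\partial P))_{kD-n-1}$, then
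\begin{equation}\label{eq:basis}
\{[B/P^k] : B\in\mathcal B_k,\ 1\le k\le n\}\quad\text{is a basis of }M(P).
\end{equation}
Reducing to this basis by \eqref{eq:reduce} shows that $[B/P^n]=0$ exactly when
\begin{equation}\label{eq:relations}
B=\sum_i\big(P\,\partial_iB_i-(n-1)B_i\,\partial_iP\big)\quad\text{for some forms } B_i.
\end{equation}

Suppose further that $K$ is the fraction field of a discrete valuation ring $\cO$ with uniformizer $p>n$, that $P\in\cO[x]$, and that $\Delta(P)\in\cO^\times$. The two fibers of $\cO[x]/(\partial P)$ have the same Hilbert function, so the $\mathcal B_k$ can be chosen to be bases over $\cO$. Let $\Lambda(P)$ be the $\cO$-span of \eqref{eq:basis}. By \eqref{eq:reduce},
\begin{equation}\label{eq:integral}
(k-1)!\,[B/P^k]\in\Lambda(P)\qquad\text{for all } k\ge1 \text{ and } B\in\cO[x]_{kD-n-1}.
\end{equation}
Since $\mathcal B_1$ consists of all monomials of degree $D-n-1$, the map $A\mapsto[A/P]$ embeds $\cO[x]_{D-n-1}$ in $\Lambda(P)$ as a direct summand.

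\subsection*{Regular connections}
All connections $\nabla$ are taken with respect to $t\partial_t$. Let $K$ be a field of characteristic zero. A regular connection over $K((t))$ with rational exponents has, for each real $\gamma$, a unique $\nabla$-stable $K[[t]]$-lattice $V^\gamma$ whose residue has eigenvalues in $[\gamma,\gamma+1)$. These lattices decrease with $\gamma$ and commute with extension of $K$. They satisfy $tV^\gamma=V^{\gamma+1}$, and $V^{\gamma-\varepsilon}=V^\gamma$ for small $\varepsilon>0$. Any $\nabla$-stable lattice whose residue has all eigenvalues at least $\gamma$ lies in $V^\gamma$. We put $V^{>\gamma}=\bigcup_{\gamma'>\gamma}V^{\gamma'}$.

\section{Multiplier ideals and the Gauss--Manin connection of a pencil}\label{sec:pencil}

\noindent\textbf{Notation}: Let $F\ne0$ and $G$ be forms of degree $D\ge n+1$ in $\Q[x_0,\dots,x_n]$. Put $F_t=F+tG$, and assume that
\[
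\Delta(F_t)=t^\mu u(t),\qquad u(0)\ne0.
\]
Let $M=M(F_t)$, formed over $\Q[t,1/(tu)]$, with the connection induced by $t\partial_t$. This is the Gauss--Manin connection of the pencil. It is a finite free module, regular at $t=0$ with rational exponents. By \eqref{eq:reduce} it is generated by the classes $[B/F_t^n]$, where $B$ runs over the
\[
b=\binom{nD-1}{n}
\]
monomials of degree $nD-n-1$.

\begin{lemma}\label{lem:pole}
The lattice $V^{>-1}\subseteq M\otimes\Q((t))$ is contained in the $\Q[[t]]$-span of the classes $[B/F_t^n]$.
\end{lemma}

\begin{proof}
We may work over $\mathbb C$. Let $T=\{u\ne0\}\subseteq\mathbb A^1$, let $\pi\colon\PP^n\times T\to T$ be the projection, and let $\cX$ be the reduced divisor $F_t=0$. The module $\cN=\cO(*\cX)$ underlies a mixed Hodge module \cite{Sa2}. Its Hodge filtration satisfies $\Fil_{-1}\cN=0$ and $\Fil_k\cN\subseteq\cO((k+1)\cX)$ for $k\geq0$, with equality where $\cX$ is smooth \cite[Proposition 0.9]{Sa3}.

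The direct image $\cM=R^n\pi_*(\Omega^\bullet_\pi\otimes\cN)$ underlies a mixed Hodge module that restricts to $M$ on $T\setminus\{0\}$. Let $\mathcal F\subseteq\cM$ be the step of its Hodge filtration that is the image of $R^n\pi_*$ of the subcomplex with terms $\Omega^i_\pi\otimes\Fil_{i-1}\cN$. This subcomplex lies in
\[
\Omega^1_\pi(\cX)\to\Omega^2_\pi(2\cX)\to\cdots\to\Omega^n_\pi(n\cX),
\]
and equals it over $T\setminus\{0\}$. The terms of the displayed complex have no higher direct images, by Bott vanishing. So $\mathcal F$ lies in the $\cO_T$-span of the $[B/F_t^n]$, and $\mathcal F=\cM$ away from $0$.

The part $V^{>-1}\cM$ of the Kashiwara--Malgrange filtration has no $t$-torsion, and its completion at $0$ is our lattice $V^{>-1}$. The compatibility of the Hodge and $V$-filtrations \cite[\S3.2]{Sa1} gives
\[
\mathcal F\cap V^{>l-1}\cM=t^l(\mathcal F\cap V^{>-1}\cM)\qquad(l\ge0).
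\]
If $y\in V^{>-1}\cM$, then $t^ly\in\mathcal F$ for large $l$, and therefore $y\in\mathcal F$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\fA\neq0$ be generated by forms of degree $d$, and let $D=d+n$. Take $F\in\fA_D$ and $G$ general. Let $A$ be a form of degree $d-1$ and let $0<\beta<1$.
\begin{enumerate}
\item If $A$ is a section of $\J(\PP^n,\fA^\beta)(d-1)$, then $[A/F_t]\in V^{\beta-1}$.
\item If $[A/F_t]\in V^{>\beta-1}$, then $A$ is a section of $\J(\PP^n,\fA^\beta)(d-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $A\ne0$, and let $\gamma$ be maximal with $[A/F_t]\in V^\gamma$. The residue $\omega_t$ of $A\Omega/F_t$ is a holomorphic form of top degree on $\{F_t=0\}$, so its Hodge norm is its $L^2$ norm. By Schmid's norm estimates \cite[Theorem 6.6]{Sch}, $\|\omega_t\|_{L^2}=|t|^{\gamma+o(1)}$ as $t\to0$. Hence the integral
\[
\int_{|t|<\varepsilon}\|\omega_t\|_{L^2}^2\,|t|^{-2\beta}\,|dt\wedge d\bar t|
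\]
converges if $\gamma>\beta-1$ and diverges if $\gamma<\beta-1$.

On $\{G\ne0\}$, the members of the pencil are the fibers of $h=-F/G$, and $\omega_t=\pm(A\Omega/G)/dh$. By Fubini's theorem, the integral is a positive constant times
\[
\int_{|F|<\varepsilon|G|}\frac{|A|^2\,|\Omega\wedge\overline\Omega|}{|F|^{2\beta}|G|^{2-2\beta}}.
\]
If $A$ is a section of the multiplier ideal, this converges by (J1), which proves (1). Conversely, convergence implies that $A$ lies in $\J(\PP^n,F^\beta)=\J(\PP^n,\fA^\beta)$ on $\{G\ne0\}$. There are finitely many such ideal sheaves, and a general $G$ vanishes at no associated point of the subschemes they define. This proves (2).
\end{proof}

\begin{corollary}\label{cor:denominator}
With $D=d+n$, every jumping number $\xi\in(0,1)$ of $(\PP^n,\fA)$ has denominator at most $2b^2$.
\end{corollary}

\begin{proof}
By (J3), some form $A$ of degree $d-1$ is a section of the multiplier ideal for every exponent $\beta<\xi$, but not for $\xi$. By Lemma \ref{lem:order}, $[A/F_t]\in V^{\xi-1}\setminus V^{>\xi-1}$. So $e^{-2\pi i\xi}$ is an eigenvalue of the monodromy, which is a rational matrix of size at most $b$. The denominator $v$ of $\xi$ therefore satisfies $\sqrt{v/2}\le\varphi(v)\le b$, where $\varphi$ is Euler's function.
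\end{proof}

\section{The Frobenius structure at a singular member}\label{sec:frob}

\noindent\textbf{Notation}: We keep the notation of Section \ref{sec:pencil}, fix a prime $p>2n$, and assume that
\begin{equation}\label{eq:good}
F,G\in\Z_{(p)}[x]\qquad\text{and}\qquad u(0)\in\Z_{(p)}^\times.
\end{equation}
Thus $u$ is a unit of $\Z_p[[t]]$. Let $\cO$ be the $p$-adic completion of $\Z_p[[t]][1/t]$, a discrete valuation ring with residue field $\Fp((t))$. Its fraction field $\cE$ consists of the series $\sum_{i\in\Z}c_it^i$ with bounded $c_i\in\Q_p$ that tend to $0$ as $i\to-\infty$. It has the norm $\sup|c_i|$. We use the subrings
\[
\cK=\Z_p[[t]][1/(pt)]\ \subseteq\ \cE^\dagger\ \subseteq\ \cE,
\]
where $\cE^\dagger$ consists of the series such that, for some $\varepsilon>0$, one has $v_p(c_{-i})\ge\varepsilon i$ for all large $i$. The ring $\cE^\dagger$ is a field \cite[Chapter 15]{Ked}. The ring $\cK$ contains $\Q[t,1/(tu)]$ and is also a subring of $\Q_p((t))$.

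Let $\sigma$ be the substitution $t\mapsto t^p$. Put $F^\sigma=F+t^pG$ and $M^\sigma=M(F^\sigma)=\sigma^*M$. Subscripts denote extension of scalars. Section \ref{sec:prelim} provides $\cO$-lattices $\Lambda=\Lambda(F_t)\subseteq M_\cE$ and $\Lambda^\sigma=\Lambda(F^\sigma)\subseteq M^\sigma_\cE$. Since $v_p(l!)\le(l-1)/(p-1)$ for $l\geq1$, we have
\begin{equation}\label{eq:factorial}
v_p(p^l/l!)\ge l/2\qquad\text{and}\qquad v_p(p^l/l!)\ge\min\{l,p-1\}.
\end{equation}

Let $\phi$ be the $\cO$-algebra endomorphism of $\cO[x]$ with $\phi(x_i)=x_i^p$, and put $\varpi=(x_0\cdots x_n)^{p-1}$. Let $\psi\colon\cO[x]\to\cO[x]$ be the $\cO$-linear map that sends $\varpi x^{p\alpha}$ to $x^\alpha$ and all other monomials to $0$. One checks on monomials that
\begin{equation}\label{eq:psi}
\psi(\phi(g)h)=g\,\psi(h),\qquad\psi(\partial_ih)=p\,\partial_i\psi(x_i^{p-1}h),\qquad\psi(t\partial_th)=t\partial_t\psi(h).
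\end{equation}
The first identity shows that $\psi(\fb)\subseteq\fb^{[1/p]}$ for every ideal $\fb\subseteq\Fp[x]$.

The following construction is Dwork's \cite{Dw}; see also \cite{BV}. Part (2) is a case of Mazur's divisibility theorem \cite{Maz}. We give direct proofs of the statements we need.

\begin{lemma}\label{lem:dwork}
The map $\psi$ induces a horizontal isomorphism $\Psi\colon M_\cE\to M^\sigma_\cE$ with the following properties.
\begin{enumerate}
\item $\Psi[B/F_t^n]\equiv[\psi(BF_t^{p-n})/F^\sigma]\pmod{p\Lambda^\sigma}$ for every $B\in\cO[x]_{nD-n-1}$.
\item $[A/F^\sigma]\in\Psi(\Lambda)$ for every $A\in\cO[x]_{D-n-1}$.
\item In bases of $M_\cK$ and $M_\cK^\sigma$, the matrix of $\Psi$ has entries in $\cE^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_t^p=\phi(F^\sigma)+pE$ with $E\in\Z_{(p)}[t,x]$. Modulo any power of $p$, inverting $F_t$ is the same as inverting $\phi(F^\sigma)$. So $\psi$ extends to a map from the $p$-adic completion of $\cO[x,1/F_t]$ to that of $\cO[x,1/F^\sigma]$. The identities \eqref{eq:psi} persist, because modulo $p^m$ one can use denominators that are $p^m$-th powers. For $pa\ge k\geq1$,
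\begin{equation}\label{eq:series}
\psi\Big(\frac{B}{F_t^k}\Big)=\sum_{j\ge0}\binom{-a}{j}\,p^j\,\frac{\psi(BF_t^{pa-k}E^j)}{(F^\sigma)^{a+j}}.
\end{equation}

Call a series $\sum_jp^jB_j/(F^\sigma)^{a+j}$ \emph{admissible} if $B_j\in\cO[x]$ and all terms are homogeneous of the same degree. In degree $-n-1$, the sum of the classes of its terms converges in $M^\sigma_\cE$, by \eqref{eq:integral} and \eqref{eq:factorial}. This sum depends only on the value of the series. Indeed, if the value is $0$, then the first $J$ terms add up to $p^JB/(F^\sigma)^{a+J}$ for some $B\in\cO[x]$, and these classes tend to $0$. Termwise derivatives of admissible series are admissible. Hence \eqref{eq:psi} and \eqref{eq:series} show that $\Psi[g]=[\psi(g)]$ is a well-defined horizontal $\cE$-linear map.

For (1), take $a=1$ and $k=n$ in \eqref{eq:series}. The class of the $j$-th term lies in $(p^j/j!)\Lambda^\sigma$, which is contained in $p\Lambda^\sigma$ for $j\ge1$.

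For (3), take in addition $B$ to be a monomial. Since $\Delta(F^\sigma)$ is a unit of $\Z_p[[t]][1/t]$, there is a $\kappa\geq 0$ such that $t^\kappa$ multiplies all forms of degree greater than $(n+1)(D-2)$ into $(\partial F^\sigma)\Z_p[[t]][x]$. By \eqref{eq:reduce}, the class of the $j$-th term lies in $(p^j/j!)\,t^{-\kappa j}L$, where $L\subseteq M^\sigma_\cK$ is the $\Z_p[[t]]$-span of the finitely many classes $[B'/(F^\sigma)^n]$ with $B'$ a monomial. By \eqref{eq:factorial}, the sum has coordinates in $\cE^\dagger$.

For (2), let $\Lambda'$ be the lattice spanned by the $p^{k-1}[B/(F^\sigma)^k]$, as $[B/(F^\sigma)^k]$ runs over the basis \eqref{eq:basis} of $\Lambda^\sigma$. Then $p^n\Lambda^\sigma\subseteq p\Lambda'$. Fix one such basis element. Let $T(z)\in\Z[z]$ be the Taylor polynomial of $(1-z)^{-k}$ of degree $n-1$, and put
\[
z=\frac{pE}{F_t^p},\qquad g=p^{k-1}\,\frac{\varpi\,\phi(B)}{F_t^{pk}}\,T(z).
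\]
The $j$-th term of $g$ has numerator divisible by $p^{k+j-1}$ and denominator $F_t^{p(k+j)}$. As $k+j<2n<p$, we have $v_p\big((p(k+j)-1)!\big)=k+j-1$. So $[g]\in\Lambda$ by \eqref{eq:integral}.

Put $y=pE/\phi(F^\sigma)$. Then $z=y/(1+y)$ and $\phi(F^\sigma)=F_t^p(1-z)$. Also $(1-z)^kT(z)=1+\sum_{j\ge n}c_jy^j$ with $c_j\in\Z$. Therefore
\[
\psi(g)=p^{k-1}\frac{B}{(F^\sigma)^k}+\sum_{j\ge n}c_j\,p^{k+j-1}\,\frac{B\,\psi(\varpi E^j)}{(F^\sigma)^{k+j}}.
\]
By \eqref{eq:integral} and \eqref{eq:factorial}, the class of the last sum lies in $p^n\Lambda^\sigma$. We have shown that $\Lambda'\subseteq\Psi(\Lambda)+p\Lambda'$, so $\Lambda'\subseteq\Psi(\Lambda)$ by Nakayama's lemma. This proves (2). It also shows that $\Psi$ is surjective, hence bijective.
\end{proof}

Next we rule out an essential singularity of $\Psi$ at $t=0$. The lemma is a variant of the transfer theorems of Christol and Dwork, and the operators $P_l$ in its proof come from that theory; compare \cite[Chapter 13]{Ked}.

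\begin{lemma}\label{lem:meromorphic}
Let $W$ be a finite free $\cK$-module with a connection. Suppose that $W_{\Q_p((t))}$ is regular with rational exponents, and that $W_\cE\cong\sigma^*W_\cE$ as modules with connection. Then every horizontal element $y$ of $W_{\cE^\dagger}$ lies in $W$.
\end{lemma}

\begin{proof}
We must show that the coordinates of $y$ have finitely many negative powers of $t$. We may adjoin a root of $t$, and so assume that the exponents are integers. Let $r$ be the rank of $W$. Every $\Q_p[[t]]$-lattice in $\Q_p((t))^r$ has a triangular basis with Laurent polynomial entries and powers of $t$ on the diagonal. Applying this to $V^0$ gives a basis of $W$ in which $\nabla=t\partial_t+\Theta$, where $\Theta$ has entries in $\cK^+=\Z_p[[t]][1/p]$ and $\Theta(0)$ is nilpotent. Put
\[
P_l=\prod_{j=1}^l\Big(\frac{\nabla+j}{j}\Big)^r.
\]
Then $P_ly=y$. Since $(\nabla+j)^r$ maps $t^{-j}(\cK^+)^r$ into $t^{-j+1}(\cK^+)^r$, the operator $P_l$ maps $t^{-l}(\cK^+)^r$ into $(\cK^+)^r$. Writing $y_{<i}$ for the part of $y$ of degree less than $i$, we get
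\begin{equation}\label{eq:tail}
y_{<0}=\big(P_l\,y_{<-l}\big)_{<0}\qquad\text{for all } l\ge1.
\end{equation}

We now bound the norm of $P_l$ on $\cE^r$. Fix a power $q$ of $p$. For every $m$ we have $W_\cE\cong(\sigma^m)^*W_\cE$, so $W_\cE$ has a basis in which $\nabla=t\partial_t+p^m\sigma^m(\Theta)$. Take $m$ so large that $p^m\sigma^m(\Theta)$ has entries in $q!\,\cO$. In this basis, a product of $q$ consecutive factors $\nabla+j$ is congruent modulo $q!$ to the product of the $t\partial_t+j$, and hence is divisible by $q!$. Moreover
$v_p(l!)-\lfloor l/q\rfloor\, v_p(q!)\le l/q+q$.
So in the original basis $P_l$ has norm $O(p^{rl/q})$, with a constant depending on $q$.

Since $y$ has coordinates in $\cE^\dagger$, the norm of $y_{<-l}$ is $O(p^{-\varepsilon l})$ for some $\varepsilon>0$. Choose $q>r/\varepsilon$ and let $l\to\infty$ in \eqref{eq:tail}. This gives $y_{<0}=0$.
\end{proof}

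\begin{theorem}\label{thm:pencil}
Assume \eqref{eq:good} and $p>2n$. Let $0<\beta<1$, and let $A\in\Z_{(p)}[x]_{D-n-1}$ satisfy $[A/F_t]\in V^{\beta-1}$. Then
\[
\bar A\in(\bar F^\nu)^{[1/p]}\qquad\text{for every integer }0\le\nu\le\lceil p\beta\rceil-n-b.
\]
\end{theorem}

\begin{proof}
The module $W=\Hom(M_\cK,M_\cK^\sigma)$ satisfies the hypotheses of Lemma \ref{lem:meromorphic}, the isomorphism with its pullback being given by $\Psi$ and $\sigma^*\Psi$. So does $\Hom(M^\sigma_\cK,M_\cK)$. By Lemma \ref{lem:dwork}(3), both $\Psi$ and $\Psi^{-1}$ are defined over $\cE^\dagger$, hence over $\cK$. Thus $\Psi$ is also an isomorphism of connections over $\Q_p((t))$, and it preserves the lattices $V^\gamma$.

Put $\eta=\Psi^{-1}[A/F^\sigma]$ and $m=\lceil p\beta\rceil-p$. Pullback by $\sigma$ multiplies residues by $p$, so $[A/F^\sigma]\in V^{p(\beta-1)}\subseteq V^{>m-1}$. Together with Lemma \ref{lem:dwork}(2), this gives
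\begin{equation}\label{eq:eta}
\eta\in M_\cK,\qquad\eta\in\Lambda,\qquad\eta\in t^mV^{>-1}.
\end{equation}

The classes $[B/F_t^n]$, for monomials $B$, define a surjection $\Q(t)^b\to M_{\Q(t)}$. By \eqref{eq:relations}, its kernel has a basis of at most $b$ vectors whose entries are polynomials of degree at most $1$ in $t$. Rescale one of these vectors by a power of $p$ so that the maximal minors all lie in $\Z_{(p)}[t]$ and one of them, $\delta$, is nonzero modulo $p$. (If the kernel is zero, put $\delta=1$.) Then $\deg\delta\le b$. By Cramer's rule, the monomials $B_i$ not indexing this minor give a basis $e_i=[B_i/F_t^n]$ of $M_{\Q(t)}$ such that
\[
\delta\cdot[B/F_t^n]\in\sum_i\Z_{(p)}[t]\,e_i\qquad\text{for every monomial }B.
\]

Write $\delta\eta=\sum a_ie_i$. The first two conditions in \eqref{eq:eta} give $a_i\in\cK\cap\cO$. The third condition and Lemma \ref{lem:pole} give $a_i\in t^m\Q_p[[t]]$. Hence $a_i\in t^m\Z_p[[t]]$.

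Now apply $\Psi$ and use Lemma \ref{lem:dwork}(1). Since $\cO[x]_{D-n-1}$ is a direct summand of $\Lambda^\sigma$, we obtain
\[
\bar\delta\,\bar A=\sum_i\bar a_i\,\psi\big(B_i(\bar F+t\bar G)^{p-n}\big)\qquad\text{in }\Fp((t))[x].
\]
Compare coefficients of $t^h$, where $h\le b$ is an exponent occurring in $\bar\delta$. This expresses $\bar A$ as an $\Fp$-linear combination of the $\psi(B_i\bar G^l\bar F^{p-n-l})$ with $l\le b-m$. For these $l$ we have $p-n-l\ge\lceil p\beta\rceil-n-b\ge\nu$, so $\bar A\in\psi(\bar F^\nu\Fp[x])\subseteq(\bar F^\nu)^{[1/p]}$.
\end{proof}

\section{An explicit set of good primes}\label{sec:main}

\noindent\textbf{Notation}: Let $\fa=(f_1,\dots,f_s)$, $d$, $H$ and $C=(3d+3n)^n$ be as in Theorem \ref{thm:A}. Homogenize each $f_i$ to degree $d$, keeping its name, and let $\fA\subseteq\Z[x_0,\dots,x_n]$ be the ideal these forms generate. Since $j^j/j!\le e^{j-1}$, we have
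\begin{equation}\label{eq:C}
j\le C/2\qquad\text{and}\qquad\binom{j(d+j)-1}{j}\le C/2\qquad\text{for }1\le j\le n.
\end{equation}
By Corollary \ref{cor:denominator}, the jumping numbers in $(0,1)$ of $(\PP^n,\fA)$, and hence those of $\fa$, have denominator at most $C^2/2$.

Theorem \ref{thm:pencil} controls a single graded piece of the multiplier ideal. That piece generates the ideal sheaf over $\Q$, but we do not yet know that it does so modulo $p$. To reach the higher degrees we use one pencil on each member of a flag.

\begin{definition}\label{def:N}
Let $U$ be a square matrix of indeterminates of size $n+1$. For $0\le j\le n$, let $f_{ij}$ be obtained from $f_i(Ux)$ by setting $x_{j+1}=\dots=x_n=0$. Let $Q_{1j},\dots,Q_{sj}$ be forms of degree $j$, and $G_j$ a form of degree $d+j$, in $x_0,\dots,x_j$ and with indeterminate coefficients. Put $F_j=\sum_iQ_{ij}f_{ij}$ and write
\[
\Delta(F_j+tG_j)=t^{\mu_j}\,\Gamma_j+(\text{higher powers of }t),\qquad 0\ne\Gamma_j\in\Z[U,Q,G].
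\]
Here $\Delta$ is taken in $j+1$ variables; for $j=0$ this means $\Delta(ax_0^d)=da$. We define $N$ to be the product of the contents of $\Gamma_0,\dots,\Gamma_n$.
\end{definition}

\begin{lemma}\label{lem:height}
We have $\log N\le(d+n)^{n+4}(3+\log H)$. The polynomial $\det U\cdot\prod_j\Gamma_j$ has total degree at most $C^5$.
\end{lemma}

\begin{proof}
Put $\ell=d+n$. Fix $j$, and put $D=d+j$ and $a=(j+1)^D$. The content of $\Gamma_j$ is at most the maximum of $|\Delta(F_j+tG_j)|$ when $t$ and all the indeterminate coefficients are complex numbers of modulus $1$. For such values, $\|F_j+tG_j\|\le(H+1)a$, so each partial derivative has norm at most $2DHa$. The resultant of $j+1$ forms of degree $D-1$ has degree $(D-1)^j$ in each form, and its coefficients are at most $a^{(j+1)(D-1)^j}$ in absolute value \cite[Theorem 1.1]{Som}. So the logarithm of the content is at most
\[
(j+1)D^j\log(2DHa^2)\le\ell^{n+1}(3\ell^2+\log H).
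\]
Summing over the $n+1\le\ell$ values of $j$ gives the first assertion. For the second, $\deg\Gamma_j\le(d+1)(j+1)D^j\le\ell^{n+2}$, so the total degree is at most $\ell^{n+4}\le C^5$.
\end{proof}

\begin{proposition}\label{prop:equality}
Let $p>C^5$ be a prime not dividing $N$. Let $\lambda\ge0$ and $\beta=\lambda+C/p<1$, and suppose that $\J(\PP^n,\fA^\lambda)=\J(\PP^n,\fA^\beta)$. Then $\tau(\fa_p^\lambda)=\J(\fa^\lambda)_p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:height}, there is a point over $\Fp$ at which $\det U\cdot\prod\Gamma_j$ does not vanish. The lifts to $\Z_{(p)}$ of a vector over $\Fp$ are Zariski dense. So we can lift the rows of $U^{-1}$ one at a time, starting with the last, and then lift the $Q_{ij}$ and $G_j$, making each choice general over $\Q$. Change coordinates by $U\in\mathrm{GL}_{n+1}(\Z_{(p)})$, and put $\fA_j=(f_{1j},\dots,f_{sj})\subseteq\Z_{(p)}[x_0,\dots,x_j]$. We have arranged the following for $1\le j\le n$.
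\begin{enumerate}
\item[(a)] The multiplier ideals of $(\PP^j,\fA_j)$ restrict to those of $(\PP^{j-1},\fA_{j-1})$, by (J2). In particular $\J(\PP^j,\fA_j^\lambda)=\J(\PP^j,\fA_j^\beta)$. Also, $x_j$ is a nonzerodivisor modulo this ideal sheaf.
\item[(b)] The pencil $F_j+tG_j$ satisfies \eqref{eq:good}, and Lemma \ref{lem:order} applies to it and $\fA_j$.
\end{enumerate}
Since $\Gamma_0$ is a unit, $\overline{\fA}_0=(x_0^d)$. In particular every $\overline\fA_j$ is nonzero.

Let $I^j\subseteq\Z_{(p)}[x_0,\dots,x_j]$ be the homogeneous ideal of forms that are, over $\Q$, sections of twists of $\J(\PP^j,\fA_j^\lambda)$. The quotient by $I^j$ has no $p$-torsion, so $\bar I^j=I^j/pI^j$ is an ideal of $\Fp[x_0,\dots,x_j]$. Let $T^j=\tau(\overline\fA{}_j^\lambda)$, which is also homogeneous. Proposition \ref{prop:easy}, applied on $\mathbb A^{j+1}$, gives $T^j\subseteq\bar I^j$. We claim that
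\[
T^j_k=\bar I^j_k\qquad\text{for all }k\ge d-1,
\]
and prove this by induction on $j$ and then on $k$.

For $j=0$ the claim holds because $T^0=(x_0^{\lfloor\lambda d\rfloor})$ and $\lambda<1$. Let $j\ge1$, and let $A\in I^j_{d-1}$. By (a) and Lemma \ref{lem:order}(1), $[A/(F_j+tG_j)]\in V^{\beta-1}$. We have $\lceil p\beta\rceil=\lceil p\lambda\rceil+C$, so \eqref{eq:C} allows us to take $\nu=\lceil p\lambda\rceil$ in Theorem \ref{thm:pencil}. Since $F_j\in\fA_j$, we get
\[
\bar A\in\big(\bar F_j^{\lceil p\lambda\rceil}\big)^{[1/p]}\subseteq T^j.
\]
This settles $k=d-1$.

Now let $k\ge d$. By (a), restriction to $x_j=0$ gives an exact sequence of finite free $\Z_{(p)}$-modules
\[
0\to I^j_{k-1}\xrightarrow{\ x_j\ }I^j_k\to I^{j-1}_k.
\]
By induction and \eqref{eq:test}, every element of $\bar I^{j-1}_k=T^{j-1}_k$ is the restriction of an element of $T^j_k\subseteq\bar I^j_k$. By Nakayama's lemma the last map is surjective, so the sequence splits and stays exact modulo $p$. Therefore $\bar I^j_k=T^j_k+x_j\bar I^j_{k-1}=T^j_k$, which proves the claim.

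Finally, take $j=n$, return to the original coordinates, and restrict to the chart $x_0\ne0$. There $T^n$ becomes $\tau(\fa_p^\lambda)$ and $\bar I^n$ becomes $\J(\fa^\lambda)_p$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p>C^5$ be a prime not dividing the integer $N$ of Definition \ref{def:N}. Then
\[
\J(\fa^{\lambda+C/p})_p\subseteq\tau(\fa_p^\lambda)\subseteq\J(\fa^\lambda)_p\qquad\text{for all }0\le\lambda<1-C/p.
\]
If $\lambda\in[0,1)$ has denominator $w$ and also $p>wC^3$, then $\tau(\fa_p^\lambda)=\J(\fa^\lambda)_p$.
\end{theorem}

\begin{proof}
Since $p\nmid N$, we have $\fa_p\ne0$, and the second inclusion is Proposition \ref{prop:easy}.

Let $\Xi$ consist of $0$, $1$ and the jumping numbers of $(\PP^n,\fA)$ in $(0,1)$. Its elements have denominator at most $C^2/2$, so distinct elements differ by at least $4/C^4>C/p$. Hence Proposition \ref{prop:equality} applies to every exponent in $\Xi\setminus\{1\}$. Put $\beta=\lambda+C/p$, and let $\xi$ be the largest element of $\Xi$ with $\xi\le\beta$. If $\xi\le\lambda$, then Proposition \ref{prop:equality} applies to $\lambda$ and gives the first inclusion. If $\xi>\lambda$, then
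\[
\J(\fa^\beta)_p=\J(\fa^\xi)_p=\tau(\fa_p^\xi)\subseteq\tau(\fa_p^\lambda).
\]

If $\lambda$ has denominator $w$ and $p>wC^3$, then any element of $\Xi$ larger than $\lambda$ exceeds it by at least $2/(wC^2)>C/p$. So $\lambda+C/p<1$ and the two multiplier ideals in the statement coincide.
\end{proof}

\begin{remark}
Neither the shift in the exponent nor the dependence on $H$ can be removed. The cusp $x^2+y^3$ has log canonical threshold $5/6$ and $F$-pure threshold $5/6-1/(6p)$ whenever $p\equiv5\pmod 6$ \cite{MTW}. For $f=x(x-a)$ with $a\ne0$, the ideal $\J(f^{1/2})$ is trivial, whereas $\tau(\bar f^{1/2})=(x)$ for every prime dividing $a$.
\end{remark}

\section{Rational singularities of complete intersections}\label{sec:ci}

We pass from pairs to subvarieties by adding the square of the Jacobian ideal. For hypersurfaces in characteristic zero, this ideal was used by Cluckers, Koll\'ar and Musta\c{t}\u{a} to detect rational singularities \cite{CKM}. We need a counterpart in characteristic $p$.

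\smallskip
\noindent\textbf{Notation}: For $f_1,\dots,f_c$ in a polynomial ring in $n\ge c\ge1$ variables, let $\fa=(f_1,\dots,f_c)$, let $\fj$ be the ideal of $c\times c$ minors of the Jacobian matrix, and put $\fb=\fa+\fj^2$.

\begin{lemma}\label{lem:jacobian}
Let $R=\Fp[x_1,\dots,x_n]$. If $\tau(\fb^{c+n/p})=R$, then $R/\fa$ is strongly $F$-regular.
\end{lemma}

\begin{proof}
By \eqref{eq:test} and Skoda's theorem, $R=\tau(\fb^{cp+n})^{[1/p]}\subseteq(\fb^{cp+1})^{[1/p]}$. Let $\fm\supseteq\fa$ be a maximal ideal. Then $\fb^{cp+1}\not\subseteq\fm^{[p]}$. So there are $\alpha\in\{0,\dots,p-1\}^c$ and $g\in\fj^{2e}$, where $e=cp+1-|\alpha|$, such that $gf^\alpha\notin\fm^{[p]}$. Choose them with $|\alpha|$ maximal. We may assume that $g=\delta g'$, where $\delta$ is a $c\times c$ minor and $g'\in\fj^{2e-1}$.

Suppose that $\alpha_i<p-1$ for some $i$. By Cramer's rule there is a derivation $\partial$ of $R$ with $\partial f_i=\delta$ and $\partial f_l=0$ for $l\ne i$. Then
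\[
(\alpha_i+1)\,gf^\alpha=\partial(g'f^\alpha f_i)-\partial(g')f^\alpha f_i.
\]
Derivations preserve $\fm^{[p]}$, so one of $g'f^\alpha f_i$ and $\partial(g')f^\alpha f_i$ lies outside $\fm^{[p]}$. Both $g'$ and $\partial(g')$ lie in $\fj^{2e-2}$, and this contradicts the maximality of $|\alpha|$.

Hence $\delta(f_1\cdots f_c)^{p-1}\notin\fm^{[p]}$. Put $S=(R/\fa)_\fm$. Since $(f_1\cdots f_c)^{p-1}\in(\fa^{[p]}:\fa)$, the criterion of Fedder and Glassbrenner \cite{Gl} shows that the $S$-linear map $S\to F_*S$ sending $1$ to $\delta$ splits. Thus $S$ is reduced and $\delta$ is a nonzerodivisor. As $S[1/\delta]$ is regular, $S$ is strongly $F$-regular by \cite[Theorem 3.3]{HH}.
\end{proof}

\begin{theorem}\label{thm:ci}
Let $f_1,\dots,f_c\in\Z[x_1,\dots,x_n]$, $d$, $H$ and $X$ be as in Theorem \ref{thm:B}. Let $N$ be the integer that Definition \ref{def:N} attaches to the natural generators of $\fb^{c+1}$ and the degree $d'=2c(c+1)d$. Then $\log N\le(5n^2d)^{n+5}(1+\log H)$, and $X_{\Fp}$ is strongly $F$-regular for every prime $p>(15n^2d)^{5n}$ not dividing $N$.
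\end{theorem}

\begin{proof}
The norms of the $c\times c$ minors add up to at most $(dH)^c$. So the generators of $\fb^{c+1}$ have degree at most $d'$, and their norms add up to at most $(2dH)^{2c(c+1)}$. Since $d'+n\le5n^2d$, Lemma \ref{lem:height} gives
\[
\log N\le(5n^2d)^{n+4}\big(3+4n^2\log(2dH)\big)\le(5n^2d)^{n+5}(1+\log H).
\]
Put $C=(3d'+3n)^n\le(15n^2d)^n$, so that $p>C^5$.

We show that $\J(\fb^c)$ is trivial. Over $\Q$, the ideal $\fb$ defines the singular locus $Z$ of $X_\Q$. A Gorenstein variety with rational singularities is canonical, so the minimal log discrepancy of $X_\Q$ along $Z$ is positive. By inversion of adjunction for local complete intersections \cite{EM}, it equals the minimal log discrepancy of $(\mathbb A^n,\fa^c)$ along $Z$. Thus every divisor $E$ over $\mathbb A^n$ with center in $Z$ has log discrepancy greater than $c\ord_E\fa\ge c\ord_E\fb$. Every other divisor has $\ord_E\fb=0$. So $\J(\fb^c)$ is trivial.

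The jumping numbers of $\fb^{c+1}$ in $(0,1)$ have denominator at most $C^2/2$. Its multiplier ideal is therefore trivial for all exponents below
\[
\frac{c}{c+1}+\frac{2}{(c+1)C^2}.
\]
Put $\lambda=(c+n/p)/(c+1)$. Since $n+(c+1)C<2C^3<2p/C^2$, the number $\lambda+C/p$ is below this bound, which is less than $1$. Theorem \ref{thm:main} shows that $\tau(\fb_p^{c+n/p})$ is trivial, and Lemma \ref{lem:jacobian} completes the proof.
\end{proof}

\begin{remark}
By Chebyshev's estimate for the product of the primes up to a given bound, some prime of size $(nd)^{O(n)}(1+\log H)$ satisfies the hypotheses of Theorem \ref{thm:ci}. The same is true for Theorem \ref{thm:main}.
\end{remark}

The next example shows that the number of excluded primes cannot be bounded by a polynomial in the size of the equations.

\begin{example}\label{ex:many}
Let $r$ be the product of the first $k$ primes, with binary digits $1,\varepsilon_1,\dots,\varepsilon_{m-1}$ read from the left. Put $n=m+1=O(k\log k)$, and define $X\subseteq\mathbb A^n_\Z$ by
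\[
x_1=2,\qquad x_{i+1}=2^{\varepsilon_i}x_i^2\quad(1\le i<m),\qquad x_n^2=x_m-1.
\]
Here $d=2$ and $H\le3n$. We have $X\cong\Spec\Z[y]/(y^2-2^r+1)$, which is smooth over $\Q$ and nonreduced modulo every prime factor of $2^r-1$. By Bang's theorem, each divisor of $r$ other than $1$ and $6$ is the order of $2$ modulo some prime. So $X$ has at least $2^k-2=2^{\Omega(n/\log n)}$ exceptional primes. Theorem \ref{thm:ci} allows at most $2^{O(n\log n)}$.
\end{example}

We close with the case that our argument leaves open.

\begin{question}
Does a singly exponential bound as in Theorem \ref{thm:ci} hold for every affine variety with rational singularities? Among other things, this requires a bound on the primes at which the Cohen--Macaulay property is lost.
\end{question}

\end{document}
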